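\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\da}{\partial_\alpha}
\newcommand{\db}{\partial_\beta}
\newcommand{\Db}{\Delta_\beta}
\newcommand{\la}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Turning for the Muskat problem from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba, Fefferman,
Gancedo and L\'opez-Fern\'andez that an open set of stable $H^4$
interfaces for the Muskat problem reach the unstable regime in finite
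time. The solution is built in a complex strip whose width obeys
$\dot h=m-Ah$, $h(0)=0$, where $m(t)$ is the minimum of the normalized
Rayleigh-Taylor function, whatever its sign. If the strip closes early,
then $m$ has already been negative. If it does not, the solution lives
long enough to turn over. Periodic and asymptotically flat interfaces
are treated together.
\end{abstract}

\section{Introduction}

The Muskat problem \cite{Muskat} describes two immiscible fluids in a
two-dimensional porous medium. We take them to have the same viscosity
and constant densities, $\rho^1$ above the interface and $\rho^2$ below
it. In suitable units the density $\rho$, the velocity $v$ and the
pressure $p$ satisfy
$$
\rho_t+v\cdot\nabla\rho=0,\qquad \nabla\cdot v=0,\qquad
v=-\nabla p-(0,\rho).
$$
We write the interface as
$$
z(\al,t)=(\al,0)+f(\al,t),\qquad \al\in\R,
$$
where the vector $f=(f_1,f_2)$ either decays at infinity or has period
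$2\pi$. Function spaces are taken over $\R$ in the first case and over
$\T=\R/2\pi\Z$ in the second, and $z\in H^4$ means $f\in H^4$. With a
suitable tangential velocity the system reduces to the contour equation
\begin{equation}\label{muskat}
z_t(\al)=\frac{\rho^2-\rho^1}{2\pi}\,PV\!\int_\R
\frac{z_1(\al)-z_1(\be)}{|z(\al)-z(\be)|^2}
\big(\da z(\al)-\da z(\be)\big)\,d\be,
\end{equation}
which is the form of the problem studied in \cite{PNAS,Annals} and
here. The Rayleigh-Taylor condition is
$$
\sigma(\al,t)=(\rho^2-\rho^1)\,\da z_1(\al,t)>0 .
$$
It says that the interface is a graph with the heavier fluid
underneath. We assume $\rho^2>\rho^1$ and rescale time so that
$\rho^2-\rho^1=2$.

The role of the sign of $\sigma$ is visible in the model equation
$u_t=-m(t)\la u$, where $\la=|\da|$. Its solution is $e^{-h(t)\la}u(0)$
with $h(t)=\int_0^tm$. If $m(0)>0$, Sobolev data become analytic at
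once, and they remain so until $h$ returns to zero. That can only happen
\emph{after} $m$ has become negative. We shall see that the same is true
for \eqref{muskat}.

Local existence in the stable regime and ill-posedness in the unstable
one are proved in \cite{CG}. The passage from one regime to the other
was announced by Castro, C\'ordoba, Fefferman, Gancedo and
L\'opez-Fern\'andez in \cite{PNAS} and proved in full in
\cite[Sections 3--6]{Annals}. Their proof uses three existence theorems.
The first gives analyticity in a strip of width $ct$, for a time that
depends on $\inf\sigma$. The second, with an exponentially shrinking
strip, reaches the first vertical tangent. The third is a
Cauchy-Kowalewski theorem, which is applied forward and backward in time
to a specially built analytic curve. A perturbation argument then
compares $H^4$ solutions with this analytic one. Turning was later
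obtained in confined and inhomogeneous media \cite{CGO,BCG}. For loss of
smoothness, repeated changes of regime and regularity after turning, see
\cite{CCFG}, \cite{CGZ} and \cite{Shi}.

Here one inequality, valid for either sign of $\sigma$, gives existence,
analyticity and uniqueness on a single time interval that extends past
the turning. We need no Cauchy-Kowalewski theorem, no backward evolution
and no comparison with a special solution. The reference curve need not
be analytic, so we can let it contain a vertical segment, on which the
horizontal velocity is a nonsingular integral. Only textbook facts are
used without proof. The results of \cite{PNAS} on water waves and on
loss of smoothness are separate theorems and are not considered.

Several ingredients are borrowed. From \cite{PNAS,Annals} come the use
of the Rayleigh-Taylor term to open a strip, the extraction of a Hilbert
transform from each singular kernel, formula \eqref{velocity} below, and
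the idea of fixing its sign by a large amplitude. Our law for $h$
combines their two laws for the strip. Exponential Fourier weights go
back to Foias and Temam \cite{FT}, and their commutation with a
transport term, with a width that depends on the solution, to Levermore
and Oliver \cite{LO}. The splitting in Lemma \ref{structure} is an
elementary version of the one used for graphs by Alazard and Lazar
\cite{AL}. Analytic data with almost vertical tangents and a common
lifespan appear in \cite{CGZ}. What we add is the alternative in Lemma
\ref{existence}, obtained by letting the signed minimum of the
Rayleigh-Taylor function drive the strip.

\section{Loss of the Rayleigh-Taylor condition for Muskat}

A curve satisfies the arc-chord condition if
$|z(\al)-z(\al-\be)|\geq c|\be|$ for some $c>0$ and all $\al,\be\in\R$.
Solutions of \eqref{muskat} are understood to satisfy this condition and
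to be continuous in time with values in $H^4$. As in \cite{Annals}, the
solution below is unique in this class up to the first vertical tangent,
and unique among analytic solutions from then on. The following is
\cite[Theorem 2.1]{PNAS}, \cite[Theorem 1.1]{Annals}.

\begin{thm}\label{main}
In both the periodic and the asymptotically flat setting, $H^4$ contains
a non-empty open set of curves satisfying the arc-chord and
Rayleigh-Taylor conditions with the following property. The solution of
\eqref{muskat} starting from any of them exists up to a time $t^*>0$ at
which $\sigma(\cdot,t^*)<0$ on a non-empty open interval.
\end{thm}

We deduce it from a criterion that describes the open set. Let
$G(f)=(G_1(f),G_2(f))$ denote the right-hand side of \eqref{muskat}.

\begin{thm}\label{criterion}
Let $z^*=(\al,0)+f^*\in H^4$ satisfy the arc-chord condition and
\begin{equation}\label{hyp}
\da z_1^*\geq0,\qquad \da z_1^*(0)=0,\qquad \da G_1(f^*)(0)<0 .
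\end{equation}
Then for all small $\ep>0$ the set
$$
\mathcal O_\ep=\{z^0:\ \|z^0-z^*\|_{H^4}<\ep,\ \ \inf\da z_1^0>0\}
$$
has the properties stated in Theorem \ref{main}.
\end{thm}

Steps 1--4 prove Theorem \ref{criterion}, and step 5 exhibits a curve
$z^*$. Hypothesis \eqref{hyp} is not used before step 4. All constants
$C$ depend only on $z^*$. Primes are derivatives in $\al$, and
$\|u\|_{H^s}^2=\|u\|_{L^2}^2+\|\da^su\|_{L^2}^2$ for integers $s\geq1$.

\subsection*{1. The principal part of the equation}

Put $e_1=(1,0)$ and
$$
K(x)=\frac{x_1}{x_1^2+x_2^2},\qquad
\Db u(\al)=\frac{u(\al)-u(\al-\be)}{\be}=\int_0^1u'(\al-s\be)\,ds .
$$
Equation \eqref{muskat} becomes $f_t=G(f)=L_ff$, where
$$
L_fu=\frac1\pi\,PV\!\int_\R k_\be\,\Db u'\,d\be,\qquad
k_\be=K(\Db z)=K(e_1+\Db f).
$$
By the arc-chord condition, the closure of the set of slopes
$\Db z^*(\al)$ is a compact subset of $\R^2\setminus\{0\}$. It contains
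$e_1$. Fix $d>0$ such that $x_1^2+x_2^2\neq0$ on its closed
$d$-neighborhood in $\C^2$, and let $R=\|f^*\|_{H^4}+2$. We call a
$\C^2$-valued function $f$ \emph{admissible} if
$$
\|f\|_{H^4}\leq R,\qquad \|(f-f^*)'\|_{L^\infty}\leq d .
$$
The admissible functions form a convex set, bounded in $C^3$. Their
slopes $e_1+\Db f$ lie in the above neighborhood, where $K$ and each of
its derivatives are bounded and Lipschitz. In particular the real ones
satisfy the arc-chord condition.

\begin{lemma}\label{structure}
Let $f$ and $g$ be admissible, and set
$$
a=\frac1\pi\int_0^\infty(k_\be-k_{-\be})\frac{d\be}{\be},\qquad
b=k_0=K(z').
$$
Then, for $u\in H^2$,
\begin{align}
\|a\|_{H^2}+\|b-1\|_{H^2}+\|G(f)\|_{H^2}&\leq C,\label{s1}\\
\|L_fu-(au'-b\la u)\|_{L^2}&\leq C\|u\|_{L^2},\label{s2}\\
\|G(f)-G(g)-L_f(f-g)\|_{L^2}&\leq C\|f-g\|_{L^2}.\label{s3}
\end{align}
If moreover $\hat f$ has compact support, then
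\begin{equation}\label{s4}
\|\da^4G(f)-L_f\da^4f\|_{L^2}\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Using the integral form of $\Db$ for $|\be|\leq1$ and the quotient for
$|\be|\geq1$, we have
\begin{equation}\label{slopes}
\|\db^j\Db u\|_{L^p}\leq\frac{C}{1+|\be|}\sum_{i\leq j+1}\|\da^iu\|_{L^p},
\qquad j=0,1,2,\quad p=2,\infty .
\end{equation}
Since $K(e_1)=1$, the chain rule gives
\begin{equation}\label{kernel}
\|k_\be-1\|_{H^2}+\|\db k_\be\|_{H^2}+\|\db^2k_\be\|_{L^\infty}
\leq\frac{C}{1+|\be|}.
\end{equation}
This bounds $b-1$. It also bounds $a$, because it implies
$\|k_\be-k_{-\be}\|_{H^2}\leq C\min(\be,1/\be)$ for $\be>0$. In both
settings $\la u=\frac1\pi PV\int_\R u'(\al-\be)\,d\be/\be$, so
$$
G(f)=-\la f+\frac1\pi\int_\R(k_\be-1)\,\Db f'\,d\be .
$$
The integrand is $O((1+|\be|)^{-2})$ in the algebra $H^2$, and
\eqref{s1} follows.

Separating the two terms of $\Db u'$ and integrating by parts, we get
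$$
L_fu-au'+b\la u
=-\frac1\pi\,PV\!\int_\R\frac{k_\be-k_0}{\be}\,u'(\al-\be)\,d\be
=-\frac1\pi\int_\R\db\Big(\frac{k_\be-k_0}{\be}\Big)u(\al-\be)\,d\be .
$$
By \eqref{kernel} the last kernel is bounded by $C(1+|\be|)^{-2}$, so
Minkowski's inequality gives \eqref{s2}.

For the other two estimates we note that, for $u\in H^1$,
\begin{equation}\label{hilbert}
\Big\|\int_\R M(\cdot,\be)\,\Db u\,d\be\Big\|_{L^2}\leq C\|u\|_{L^2}
\qquad\text{if}\quad |M|\leq\frac{C}{1+|\be|},\quad|\db M|\leq C .
\end{equation}
Indeed, $M(\al,\be)-M(\al,0)\mathbf 1_{|\be|\leq1}$ is
$O(\min(|\be|,1/|\be|))$, and its contribution is controlled by
$\|\Db u\|_{L^2}\leq2\|u\|_{L^2}/|\be|$. What remains is $M(\al,0)$
times $\int_{-1}^1\Db u\,d\be$, and this operator has the bounded symbol
$2i\int_0^\xi s^{-1}\sin s\,ds$.

The function in \eqref{s3} equals $(L_f-L_g)g$. It has the form
\eqref{hilbert} with $u=f-g$ and
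$$
M=\frac1\pi\,\Db g'\otimes\int_0^1\nabla K\big(e_1+\Db(g+su)\big)\,ds,
$$
and $M$ satisfies the required bounds by \eqref{slopes}.

Finally let $w=\Db f$. By Leibniz' rule, the function in \eqref{s4} is a
finite sum of integrals in $\be$ of terms of the type
$$
(\nabla^{n-1}K)(e_1+w)\;\da^{j_1}w\cdots\da^{j_n}w,\qquad
n\geq2,\quad j_1\geq\dots\geq j_n\geq1,\quad j_1+\dots+j_n=5 .
$$
Suppose $j_1\leq3$. Since $j_2\leq2$, we may apply \eqref{slopes} with
$p=2$ to $\da^{j_1}w$ and with $p=\infty$ to the other factors, and the
term is $O((1+|\be|)^{-2})$ in $L^2$. Otherwise $n=2$ and
$(j_1,j_2)=(4,1)$. Then \eqref{hilbert} applies with $u=\da^4f$ and $M$
of the type $\nabla K(e_1+w)\,w'$.
\end{proof}

From \eqref{s1}--\eqref{s3} and the interpolation inequality
$\|u\|_{C^1}\leq C\|u\|_{L^2}^{1/4}\|u\|_{H^2}^{3/4}$ we obtain, for
admissible $f$ and $g$,
\begin{equation}\label{lip}
\|G(f)-G(g)\|_{L^2}\leq C\|f-g\|_{H^1},\qquad
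\|G(f)-G(g)\|_{C^1}\leq C\|f-g\|_{H^1}^{1/4}.
\end{equation}

\subsection*{2. The energy inequality}

For $h\geq0$ let
$$
\|u\|_h=\|e^{h\la}u\|_{L^2},\qquad \|u\|_{s,h}=\|e^{h\la}u\|_{H^s},
$$
and let $\langle\cdot,\cdot\rangle_h$ be the inner product of the first
norm. We recall the Paley-Wiener description of these norms. For $h>0$,
$\|u\|_{s,h}$ is finite if and only if $u$ extends holomorphically to
the strip $|\Im\al|<h$ with the functions $u(\cdot+iy)$ bounded in
$H^s$. These have Fourier transform $e^{-y\xi}\hat u(\xi)$, so
\begin{equation}\label{PW}
\sup_{|y|<h}\|u(\cdot+iy)\|_{H^s}\leq\|u\|_{s,h}
\leq2\sup_{|y|<h}\|u(\cdot+iy)\|_{H^s},
\end{equation}
and likewise for $L^2$. For a small $r>0$ and $0\leq h\leq r$ define
$$
B_h=\{f\ \text{real}:\ \|f\|_{4,h}<R,\ \ \|f-f^*\|_{H^2}<r\}.
$$
If $f\in B_h$, then $|f''|\leq C$ in the strip, and so
$\|f'(\cdot+iy)-(f^*)'\|_{L^\infty}\leq Cr$ for $|y|\leq h$. We fix $r$
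with $Cr\leq d$. Then every translate $f(\cdot+iy)$ is admissible. The
formulas for $a$, $b$, $L_fu$ and $G(f)$ preserve holomorphy in the
strip and commute with translations. Applying Lemma \ref{structure} on
each horizontal line and using \eqref{PW}, we conclude that
\emph{for $f,g\in B_h$, estimates \eqref{s1}--\eqref{s4} hold with
$\|\cdot\|_h$ and $\|\cdot\|_{2,h}$ in place of the $L^2$ and $H^2$
norms, uniformly in $h$.}

For $f\in B_0$ let
$$
m(f)=\inf_\al b=\inf_\al\frac{\da z_1}{|\da z|^2}.
$$
This function of $f$ is bounded, is Lipschitz for the $H^2$ norm, and
has the sign of $\inf\sigma$.

\begin{lemma}\label{garding}
There is $A>0$, depending only on $z^*$, such that for $0\leq h\leq r$,
$f\in B_h$ and real $u$ with $\|u\|_{2,h}<\infty$,
$$
\langle L_fu,u\rangle_h\leq-\big(m(f)-Ah\big)\|\la^{1/2}u\|_h^2+C\|u\|_h^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{s2} we may replace $L_fu$ by $au'-b\la u$. Let $U=e^{h\la}u$
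and $\tilde b=b-1$. By \eqref{s1} and Cauchy-Schwarz,
\begin{equation}\label{wiener}
\int|\xi|\,e^{h|\xi|}\big(|\hat a(\xi)|+|\hat{\tilde b}(\xi)|\big)\,d\xi\leq C,
\end{equation}
where integrals over frequencies are sums in the periodic case. With
$\delta=|\xi-\eta|$ we have
\begin{gather}
\big||\eta|-|\xi\eta|^{1/2}\big|\leq\delta,\label{e1}\\
\big|e^{h(|\xi|-|\eta|)}-1\big|\,|\eta|
\leq(e^{h\delta}-1)\big(|\xi\eta|^{1/2}+\delta\big)
\leq\delta e^{h\delta}\big(h|\xi\eta|^{1/2}+1\big).\label{e2}
\end{gather}
The difference
$\langle au'-b\la u,u\rangle_h-\langle aU'-b\la U,U\rangle_0$ is a fixed
multiple of
$$
\iint\big(e^{h(|\xi|-|\eta|)}-1\big)
\big(i\eta\,\hat a(\xi-\eta)-|\eta|\,\hat{\tilde b}(\xi-\eta)\big)\,
\hat U(\eta)\cdot\overline{\hat U(\xi)}\,d\eta\,d\xi .
$$
By \eqref{e2}, \eqref{wiener} and Young's inequality, it is at most
$Ah\|\la^{1/2}U\|_{L^2}^2+C\|U\|_{L^2}^2$ for a suitable $A$. In the
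same way \eqref{e1} gives
$$
\langle b\la U,U\rangle_0\geq\int b\,|\la^{1/2}U|^2d\al-C\|U\|_{L^2}^2
\geq m(f)\|\la^{1/2}U\|_{L^2}^2-C\|U\|_{L^2}^2 .
$$
Lastly,
$\langle aU',U\rangle_0=-\frac12\int a'|U|^2d\al\leq C\|U\|_{L^2}^2$.
\end{proof}

When $u$ and $h$ depend on time,
$\frac12\frac{d}{dt}\|u\|_h^2=\dot h\|\la^{1/2}u\|_h^2+\langle u_t,u\rangle_h$.
Hence
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|u\|_h^2\leq\langle u_t-L_fu,u\rangle_h+C\|u\|_h^2
\qquad\text{if}\quad f\in B_h,\quad \dot h\leq m(f)-Ah .
\end{equation}
No sign has been assumed for $m(f)$.

\subsection*{3. A uniform lifespan, or breakdown}

\begin{lemma}\label{existence}
There are $\ep_0,T>0$, depending only on $z^*$, with the following
property. Let $f^0$ be real, with $\|f^0-f^*\|_{H^4}<\ep_0$ and
$m(f^0)>0$. Then \eqref{muskat} has a solution $f\in C([0,T_*);H^4)$
with $f(0)=f^0$ and $0<T_*\leq T$, such that
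\begin{equation}\label{width}
h(t):=\int_0^te^{-A(t-s)}m(f(s))\,ds>0\quad\text{and}\quad
f(t)\in B_{h(t)}\qquad\text{for }0<t<T_* .
\end{equation}
Moreover, either $T_*=T$, or $m(f(t))<0$ for some $t\in(0,T_*)$.
\end{lemma}

\begin{proof}
\emph{Approximation.} Let $P_N$ be the projection on the frequencies
$|\xi|\leq N$, with $N$ large. By \eqref{lip},
$$
f^N_t=P_NG(f^N),\qquad f^N(0)=P_Nf^0,
$$
is an ordinary differential equation with a bounded Lipschitz right-hand
side on the open subset $B_0\cap P_NL^2$ of the real space $P_NL^2$.
Define $h_N$ by
$$
\dot h_N=m(f^N)-Ah_N,\qquad h_N(0)=0 .
$$
For large $N$ we have $m(P_Nf^0)\geq m(f^0)/2$, so $h_N$ is positive for
small $t>0$. As long as $0\leq h_N\leq r$ and $f^N\in B_{h_N}$, we have
\begin{equation}\label{bounds}
|\dot h_N|\leq C,\qquad \|f^N_t\|_{H^2}\leq C,\qquad
\|f^N(t)\|_{4,h_N(t)}^2\leq\|f^0\|_{H^4}^2+Ct .
\end{equation}
The second bound is \eqref{s1}. For the third, apply \eqref{energy} to
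$u=f^N$ and to $u=\da^4f^N$. The projection drops out of the inner
product, which then vanishes in the first case and is bounded by
\eqref{s4} in the second.

Choose $\ep_0$ and $T$ so small that, for $t\leq T$ and large $N$,
\eqref{bounds} implies
\begin{equation}\label{room}
h_N\leq r/2,\qquad \|f^N-f^*\|_{H^2}\leq r/2,\qquad
\|f^N\|_{4,h_N}\leq R-1 .
\end{equation}
This choice does not involve $m(f^0)$. By continuity, $f^N$ exists and
satisfies \eqref{bounds} and \eqref{room} up to the time $T_N$, defined
as the first zero of $h_N$ in $(0,T]$, or as $T$ if there is none. Since
$m(f^N(t))\geq m(f^0)/2-Ct$, the times $T_N$ are bounded away from zero.
We pass to a subsequence along which $T_N\to T_*\in(0,T]$.

\emph{Convergence.} For $N<N'$ and $t<\min(T_N,T_{N'})$, let
$u=f^N-f^{N'}$ and $\ell=\min(h_N,h_{N'})$. Both approximations lie in
$B_\ell$. At almost every time $\dot\ell=m(g)-A\ell$, where $g$ is one
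of the two. For either choice of $g$, \eqref{s3} and \eqref{s1} give
$$
\|u_t-L_gu\|_\ell\leq C\|u\|_\ell+CN^{-2},
$$
the last term accounting for the projections. By \eqref{energy} and
Gronwall's lemma, $f^N$ converges in $L^2$, locally uniformly on
$[0,T_*)$. By interpolation it converges in $H^3$. The limit $f$ solves
\eqref{muskat} by \eqref{lip}, and $h_N$ tends to the function $h$ of
\eqref{width}. By Fatou's lemma, $f$ and $h$ inherit \eqref{bounds} and
\eqref{room}.

\emph{The alternative.} If $T_*<T$, then $h_N(T_N)=0$ for large $N$.
Since $|\dot h_N|\leq C$, this gives $h(t)\to0$ as $t\uparrow T_*$. The
function $h$ is positive for small $t>0$; if it vanishes somewhere in
$(0,T_*)$, we lower $T_*$ to its first positive zero. Now \eqref{width}
holds, and either $T_*=T$ or
$$
\int_0^{T_*}e^{As}\,m(f(s))\,ds=0 .
$$
In the second case the integrand, which is positive near $s=0$, must be
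negative somewhere.

\emph{Continuity.} Near any $t\in(0,T_*)$ the solution is bounded in
$H^5$, because $h(t)>0$. It is therefore continuous in $H^4$ there. At
$t=0$ it is weakly continuous in $H^4$, and
$\limsup_{t\to0}\|f(t)\|_{H^4}\leq\|f^0\|_{H^4}$ by \eqref{bounds}, so
it is strongly continuous.
\end{proof}

Uniqueness also follows from \eqref{energy}. Let $g$ be another solution
that agrees with $f$ up to a time $t_0<T_*$. Then $g(t)\in B_0$ for $t$
near $t_0$. If $m(f)\geq0$ just after $t_0$, we apply \eqref{energy} and
\eqref{s3} to $u=f-g$ with width $0$, and Gronwall's lemma gives $f=g$
slightly beyond $t_0$. Suppose instead that $t_0>0$ and that $g$ is
analytic, in the sense that $\|g(t)\|_{4,2\nu}$ is bounded near $t_0$
for some $\nu>0$. We may take $2\nu<h(t_0)$. By interpolation $f$ and
$g$ are continuous for $\|\cdot\|_{4,\nu}$ near $t_0$, so both lie in
$B_\nu$ there. The same argument then applies with the width
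$\nu-C(t-t_0)$, for $C$ large.

\subsection*{4. Proof of Theorem \ref{criterion}}

The set $\mathcal O_\ep$ is open in $H^4$. For small $s>0$ it contains
the curve $(\al,0)+(1-s)f^*$, whose first component has derivative
$s+(1-s)\da z_1^*\geq s$. For small $\ep$ its elements are admissible,
so they satisfy the arc-chord condition.

Let $\ep<\ep_0$, let $z^0\in\mathcal O_\ep$, and let $f$ be the solution
given by Lemma \ref{existence}. If $T_*<T$, the lemma says that
$\da z_1$ is negative at some point at some time $t^*<T_*$.

Suppose that $T_*=T$, and write $\da G_1(f^*)(0)=-2\kappa<0$. By
\eqref{bounds} we have $\|f(t)-f^*\|_{H^1}\leq C(\ep+t)$, so \eqref{lip}
gives
$$
\partial_t\da z_1(0,t)=\da G_1(f(t))(0)\leq-2\kappa+C(\ep+t)^{1/4}.
$$
Fix $t^*\in(0,T)$, depending only on $z^*$, such that the right-hand
side is at most $-\kappa$ when $\ep,t\leq t^*$. Since
$\da z_1^0(0)\leq C\ep$, we obtain
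$$
\da z_1(0,t^*)\leq C\ep-\kappa t^*<0
$$
once $\ep$ is small enough in terms of $z^*$.

In both cases the continuous function $\sigma(\cdot,t^*)$ is negative at
a point, and hence on an open interval. \qed

\subsection*{5. A curve with a vertical segment}

To finish the proof of Theorem \ref{main} we construct a curve that
satisfies \eqref{hyp}. Choose smooth odd functions $z_1$, $\varphi$,
$\psi$ on $\R$ which on $[0,\infty)$ satisfy:
\begin{itemize}
\item $z_1=0$ on $[0,1]$, $z_1'>0$ on $(1,\infty)$, and $z_1(\al)=\al$
for $\al\geq2$;
\item $\varphi'>0$ on $[0,1]$, $\varphi>0$ on $(0,2)$, and $\varphi=0$
on $[2,\infty)$;
\item $0\leq\psi\leq1$, $\psi\not\equiv0$, and $\psi=0$ outside $(2,3)$.
\end{itemize}
Let $z_2=\lambda\varphi-\psi$ with $\lambda\geq1$. Then $f=z-(\al,0)$ is
supported in $[-3,3]$. In the periodic setting we extend $f$, $\varphi$
and $\psi$ periodically from $[-\pi,\pi]$. The curve is injective, $z'$
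never vanishes, and $\Db z\to e_1$ uniformly as $|\be|\to\infty$. The
arc-chord condition follows by compactness. The first two conditions of
\eqref{hyp} are clear.

For $|\al|<1$ we have $z_1(\al)=z_1'(\al)=0$, so \eqref{muskat} reads
$$
G_1(f)(\al)=\frac1\pi\,PV\!\int_{|\be|>1}
\frac{z_1(\be)\,z_1'(\be)}{z_1(\be)^2+(z_2(\al)-z_2(\be))^2}\,d\be,
$$
with a principal value only at infinity. Differentiating at $\al=0$ and
using that $z$ is odd,
\begin{equation}\label{velocity}
\da G_1(f)(0)=\frac4\pi\,z_2'(0)\,I_\lambda,\qquad
I_\lambda=\int_1^\infty\frac{z_1z_2\,z_1'}{|z|^4}\,d\be .
\end{equation}
As $z_2'(0)>0$, it suffices to make $I_\lambda$ negative.

Since $\varphi\psi=0$, $|z(\be)|$ is nondecreasing in $\lambda$. The
arc-chord condition for $\lambda=1$ therefore bounds the integrand by a
multiple of $\be^{-2}$, uniformly in $\lambda\geq1$. Where
$\varphi\neq0$ the integrand tends to zero as $\lambda\to\infty$.
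Elsewhere it does not depend on $\lambda$, and $z_1(\be)=\be$ wherever
$\psi(\be)\neq0$. By dominated convergence,
$$
\lim_{\lambda\to\infty}I_\lambda=-J,\qquad
J=\int_1^\infty\frac{\be\,\psi(\be)}{(\be^2+\psi(\be)^2)^2}\,d\be .
$$
In the flat setting $J>0$ because $\psi\geq0$ on $(1,\infty)$. In the
periodic setting, for $s\in(2,3)$ and $n\geq0$, we pair the point
$2\pi n+s$ with the larger point $2\pi(n+1)-s$. The values of $\psi$
there are $p$ and $-p$, with $p=\psi(s)\in[0,1]$. Since
$\be/(\be^2+p^2)^2$ is strictly decreasing for $\be\geq1$, we again get
$J>0$. Thus $z^*=z$ satisfies \eqref{hyp} for large $\lambda$, and
Theorem \ref{main} is proved. \qed

\section{Turning graphs}

The result can be restated for interfaces that are given initially as
graphs $x_2=F(x_1)$.

\begin{cor}
In either setting there is a non-empty open set of functions $F\in H^4$
for which the Muskat interface starting from the graph of $F$ remains a
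graph on an interval $[0,t_1)$, its maximal slope tends to infinity as
$t\uparrow t_1$, and it continues past $t_1$ as an analytic curve that
overturns.
\end{cor}

\begin{proof}
Take $z^*$ from step 5 and a curve $(\al,0)+(1-s)f^*$ in
$\mathcal O_\ep$. Its first component $\chi$ is a smooth diffeomorphism
of $\R$, with $\chi(\al)-\al$ compactly supported or periodic. The map
$F\mapsto(\chi,F\circ\chi)$, which parameterizes the graph of $F$, is
therefore continuous in $H^4$. The preimage of $\mathcal O_\ep$ is open,
and it contains $(1-s)f_2^*\circ\chi^{-1}$. For $F$ in this preimage,
let $t_1<t^*$ be the first zero of $m(f(t))$. The interface is a graph
for $t<t_1$. As $t\uparrow t_1$ we have $\inf\da z_1\to0$, while
$|\da z|$ stays bounded below. Hence
$\sup|\da z_2/\da z_1|\to\infty$. The remaining assertions are
\eqref{width} and Theorem \ref{criterion}.
\end{proof}

\begin{thebibliography}{99}

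\bibitem{AL} T. Alazard and O. Lazar. Paralinearization of the Muskat
equation and application to the Cauchy problem. \emph{Arch. Ration.
Mech. Anal.} 237 (2020), 545--583.

\bibitem{BCG} L. Berselli, D. C\'ordoba and R. Granero-Belinch\'on.
Local solvability and turning for the inhomogeneous Muskat problem.
arXiv:1311.2194.

\bibitem{CCFG} A. Castro, D. C\'ordoba, C. Fefferman and F. Gancedo.
Breakdown of smoothness for the Muskat problem. arXiv:1201.2525.

\bibitem{PNAS} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and
M. L\'opez-Fern\'andez. Turning waves and breakdown for incompressible
flows. arXiv:1011.5996.

\bibitem{Annals} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and
M. L\'opez-Fern\'andez. Rayleigh-Taylor breakdown for the Muskat problem
with applications to water waves. \emph{Ann. of Math.} 175 (2012),
909--948. arXiv:1102.1902.

\bibitem{CG} D. C\'ordoba and F. Gancedo. Contour dynamics of
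incompressible 3-D fluids in a porous medium with different densities.
\emph{Comm. Math. Phys.} 273 (2007), 445--471.

\bibitem{CGZ} D. C\'ordoba, J. G\'omez-Serrano and A. Zlato\v{s}. A note
on stability shifting for the Muskat problem. arXiv:1501.02694.

\bibitem{CGO} D. C\'ordoba, R. Granero-Belinch\'on and R. Orive. The
confined Muskat problem: differences with the deep water regime.
arXiv:1209.1575.

\bibitem{FT} C. Foias and R. Temam. Gevrey class regularity for the
solutions of the Navier-Stokes equations. \emph{J. Funct. Anal.} 87
(1989), 359--369.

\bibitem{LO} C. D. Levermore and M. Oliver. Analyticity of solutions for
a generalized Euler equation. \emph{J. Differential Equations} 133
(1997), 321--339.

\bibitem{Muskat} M. Muskat. Two fluid systems in porous media. The
encroachment of water into an oil sand. \emph{Physics} 5 (1934),
250--264.

\bibitem{Shi} J. Shi. Regularity of solutions to the Muskat equation.
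arXiv:2211.11006.

\end{thebibliography}

\end{document}
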